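\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\quat}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lev}{lev}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Short presentations for the one-cusped\\ Hurwitz and Eisenstein modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the quaternion hyperbolic lattice ${\rm PU}(2,1,\cH)$ over the Hurwitz integers has a presentation with 3 generators and 10 relations. The presentation previously known, due to Mark and Paupert, has 968,480 relations. More generally we give short presentations for the Hurwitz and Eisenstein--Picard modular groups in all dimensions $n\geq2$ in which they have one cusp, namely $n\leq4$ and $n\leq6$ respectively. We also show that these Hurwitz groups are generated by two elements. The proofs use no computer calculation.
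\end{abstract}

\section{Introduction}

Lattices in simple Lie groups of real rank one are finitely presented, but an arithmetic definition gives little indication of what a presentation looks like. In real hyperbolic space one can sometimes read it off from a Coxeter polyhedron. In complex and quaternion hyperbolic spaces the mirrors of reflections do not separate, and explicit examples are much harder to obtain.

The most studied complex examples are the Picard modular groups ${\rm PU}(2,1,\cO_d)$. Presentations were found for $d=3$ by Falbel and Parker \cite{FP} and for $d=1$ by Falbel, Francsics and Parker \cite{FFP}. Mark and Paupert \cite{MP} introduced a general method based on horoball coverings, which settled $d=7$. Further values of $d$ were treated by Polletta \cite{Po} and by Deraux and Xu \cite{DX}, and sisters of these groups by Young \cite{Y}. Generators for ${\rm PU}(3,1,\cO_3)$ are given in \cite{XWJ}.

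Mark and Paupert also applied their method to the \emph{Hurwitz modular group} ${\rm PU}(2,1,\cH)$, a lattice in ${\rm PSp}(2,1)$. Their computer calculation produced 33 generators and 968,480 relations. They deduced that the abelianization is $\Z/3\Z$ and, using Philippe's thesis, that four generators suffice. The presentation is too large to be handled directly, and the subsequent paper \cite{MPP} works with a truncation of it.

In this paper we prove that ${\rm PU}(2,1,\cH)$ has a presentation with \emph{3 generators and 10 relations} (Theorem~\ref{hurwitz2}). We then treat ${\rm PU}(3,1,\cH)$, with 4 generators and 24 relations, and ${\rm PU}(4,1,\cH)$, with 5 generators and 29 relations (Theorem~\ref{hurwitzn}). We know of no earlier explicit presentation of a lattice in ${\rm PSp}(n,1)$ with $n\geq3$. Each of the three groups is generated by two elements, which is optimal (Theorem~\ref{two}). The same method gives presentations for ${\rm PU}(n,1,\cO_3)$ with $2\leq n\leq6$ (Theorem~\ref{eisenstein}). For $n\leq4$ these complex lattices are also accessible as monodromy groups (\cite{DM}, \cite{ACT}), and we claim novelty only for $n=5,6$. In both families we reach every dimension $n\geq2$ in which the group has one cusp. We do not know whether the same relations suffice in higher dimensions.

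The main step is to show that the proximal cusp complex of \cite{MP} is already simply connected at level 1, although the covering argument there uses levels up to 4. We prove this by reducing heights. Height reduction was used to find generators of such groups by Allcock \cite{A}, and over Euclidean rings it gives Cohn's presentations for ${\rm SL}_2$ \cite{Co}. To obtain relations we show that descending links are connected, as in the Morse theory of Bestvina and Brady \cite{BB}. In dimensions above 2 the essential input is a bound on the distance from a point to the nearest mirror.

Section 2 introduces the complex and derives presentations from its simple connectivity, which is proved in Section 3. Sections 4 and 5 make the presentations explicit over the Eisenstein and Hurwitz integers.

\section{Cusp complexes and lattice presentations}

\subsection{The two rings}\label{rings}

Let $\cO\subset\K$ be the Eisenstein ring $\cE=\cO_3\subset\C$ or the Hurwitz ring $\cH\subset\quat$, and let $U$ be its group of units. We set
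\[
\begin{array}{c|ccc}
 &\omega&\rho&N=2/\rho\\ \hline
\cE&(-1+i\sqrt3)/2&1/3&6\\
\cH&(-1+i+j+k)/2&1/2&4
\end{array}
\]
and $\sigma=1+\omega$. Quaternions are written $a=a_0+a_1i+a_2j+a_3k$, and $[g,h]=ghg^{-1}h^{-1}$. As a Euclidean lattice $\cO$ is a scaled copy of $A_2$ or $D_4$. We use the following standard facts (see \cite{CS}).

\begin{itemize}
\item The Voronoi cell of $\cO$ is $V=\{a:\re(\bar ea)\leq\frac12\text{ for all }e\in U\}$. Its vertices $d$ satisfy $|d|^2=\rho$. They form the set $Ui/\sqrt3$, resp.\ $U(1+i)/2$. Since the facets of $V$ correspond to units, the lattice points nearest to a given point are connected by unit steps. The Delaunay cells are regular triangles, resp.\ cross-polytopes, with unit edges.
\item The sector $\Sigma=\{a:\re a\geq\re(\bar ea)\text{ for all }e\in U\}$ is given by $|\arg a|\leq\pi/6$, resp.\ $a_0\geq|a_1|+|a_2|+|a_3|$. On $\Sigma$ we have $|a|\leq\sqrt2\re a$.
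\item The Voronoi cell $W$ of $\cO\cap\im\K$ in $\im\K$ is $i[-\frac{\sqrt3}2,\frac{\sqrt3}2]$, resp.\ $[-\frac12,\frac12]^3$. Thus $|w|^2\leq\frac34$ on $W$. The units of real part $\frac12$ are the $\frac12+\epsilon$ with $\epsilon$ a vertex of $W$. Every point of $2W$ can be moved into $W$ by adding such an $\epsilon$.
\end{itemize}

\subsection{Levels and the cusp complex}

Let $L_n$ be the right module $\cO^{n+1}$ with the Hermitian form
\[
\la z,z'\ra=\bar z_0z'_n+\bar z_1z_1'+\dots+\bar z_{n-1}z_{n-1}'+\bar z_nz'_0 .
\]
The \emph{norm} of $z$ is $\la z,z\ra$. Put $G_n={\rm U}(n,1,\cO)={\rm Aut}(L_n)$. Then ${\rm PU}(n,1,\cO)$ is the quotient of $G_n$ by the cyclic group generated by $\sigma\,{\rm Id}$, resp.\ $-{\rm Id}$.

A \emph{cusp} is a primitive null vector of $L_n$ and a \emph{root} is a vector of norm 1, both taken up to units. The \emph{level} between two cusps is $\lev(z,z')=|\la z,z'\ra|^2$. Let $\cC_n$ be the proximal cusp complex of level 1 of \cite{MP}. Its vertices are the cusps, its edges are the pairs at level 1, and any three pairwise adjacent vertices span a triangle. The cusps $\infty=(1,0,\dots,0)$ and $o=(0,\dots,0,1)$ are adjacent.

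An indefinite selfdual lattice over $\cE$ or $\cH$ is determined by its signature \cite[\S7]{A}. Hence $r^\perp\cong L_{n-1}$ for every root $r$ when $n\geq2$.

\begin{lem}\label{transitive}
A positive definite selfdual lattice of rank less than $N$ has an orthonormal basis. For $n\leq N$, the group $G_n$ is transitive on the vertices and on the oriented edges of $\cC_n$.
\end{lem}

\begin{proof}
The first statement is classical. It is clear in rank at most 1, and the general case is reproved after Corollary~\ref{covering}. Every cusp has product 1 with some lattice vector. Since $\omega+\bar\omega=-1$, we can add a multiple of the cusp to make this vector null. So every vertex lies on an edge. An edge spans a copy of $L_1$, whose complement is positive definite and selfdual of rank $n-1$.
\end{proof}

The Coxeter--Todd and Barnes--Wall lattices are selfdual of rank $N$ over $\cE$ and $\cH$ respectively, and have no vectors of norm 1 (see \cite{A}). So $G_n$ has a single orbit of cusps exactly when $n\leq N$.

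\begin{thm}\label{sc}
For $2\leq n\leq N$ the complex $\cC_n$ is simply connected.
\end{thm}

This is proved in Section 3. In the rest of this section we assume $2\leq n\leq N$.

\subsection{Reduction to the cusp stabilizer}

We use a special case of Brown's theorem \cite{Br}.

\begin{lem}\label{brown}
Let a group $G$ act on a simply connected simplicial 2-complex, transitively on oriented edges. Let $F$ be the stabilizer of a vertex $v$. Let $E$ and $E^+$ be the pointwise and setwise stabilizers of an edge at $v$. Suppose that each orbit of triangles contains a triangle at $v$ whose vertices are permuted cyclically by an element $\theta=\iota g$ or $\theta=g\iota$, with $\iota\in E^+\setminus E$ and $g\in F$. Then $G$ is the quotient of $F*_EE^+$ by one relation for each orbit, which equates $\theta^3$ with its value in $F$.
\end{lem}

\begin{proof}
By Bass--Serre theory $F*_EE^+$ acts on the universal cover of the 1-skeleton. It maps onto $G$, with kernel the group of deck transformations. This kernel is normally generated by the boundaries of triangles, and these are the stated relators.
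\end{proof}

The Heisenberg translations in $G_n$ are
\[
T(\lambda,x)=\begin{pmatrix}1&-\lambda^*&x\\0&{\rm Id}&\lambda\\0&0&1\end{pmatrix},
\qquad \lambda\in\cO^{n-1},\quad x\in\cO,\quad 2\re x=-|\lambda|^2 .
\]
They satisfy
\begin{equation}\label{law}
T(\lambda,x)T(\lambda',x')=T(\lambda+\lambda',\,x+x'-\lambda^*\lambda'),
\end{equation}
and act simply transitively on the neighbours $(x,\lambda,1)$ of $\infty$. Let $Z$ be the group of vertical translations $T(0,x)$. The stabilizer $M$ of $\infty$ and $o$ consists of the matrices $\diag(u,X,u)$ with $u\in U$ and $X$ monomial over $U$. The stabilizer $G_\infty$ of $\infty$ is the semidirect product of the translation group by $M$.

We embed $G_2$ in $G_n$ using the coordinates $0,1,n$. In $G_2$ put $R_u=\diag(1,u,1)$, $D_u=\diag(u,1,u)$, $C_u=R_uD_u$, and
\[
T=T(1,\omega),\qquad P=R_\omega T,\qquad Q=R_{-1}T,\qquad
I=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad S=C_{-1}I.
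\]
The elements $P,Q,I$ are modelled on the generators of \cite{FP}. For $1\leq k\leq n-2$ let $\pi_k$ exchange the coordinates $k$ and $k+1$. The setwise stabilizer of $\{\infty,o\}$ is $M\times\la S\ra$.

\begin{prop}\label{amalgam}
The group $G_n$ is the quotient of $G_\infty*_M(M\times\la S\ra)$ by the relation $(IP)^3=C_\omega$ and, if $n\geq3$, the relation $(ST\pi_1T^{-1})^3=1$.
\end{prop}

\begin{proof}
Define the type of a triangle to be $-2\re(\la z_1,z_2\ra\la z_2,z_3\ra\la z_3,z_1\ra)$. Every triangle is equivalent to one of the form $\{\infty,o,p\}$ with $p=(x,\lambda,1)$ and $x\in U$. Its type is $|\lambda|^2\in\{0,1,2\}$.

Triangles of type 1 form one orbit. Indeed $x$ is conjugate in $U$ to $\omega$ or $\bar\omega$, the elements $D_u$ conjugate $x$, the element $S$ replaces $x$ by $\bar x$, and monomial matrices are transitive on the possible $\lambda$. The element $IP$ permutes $\infty$, $o$, $(\bar\omega,-1,1)$ cyclically, and its cube is $C_\omega$.

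Triangles of type 2 for which $\lambda$ has two nonzero entries also form one orbit. Take $\lambda=(1,-1,0,\dots)$. Then $T\pi_1T^{-1}=T(\lambda,-1)\pi_1$ fixes $\infty$ and exchanges $o$ and $p$, while $S$ fixes $p$ and exchanges $\infty$ and $o$. These are reflections in two vectors of norm 2 whose product is a unit, so $ST\pi_1T^{-1}$ has order 3.

The remaining triangles occur only over $\cH$, and are represented in $L_2$ by $p=(-i,0,1)$ and $p=(-1,1-i,1)$. Let $q=(-\sigma,1,1)$. In both cases $\la p,q\ra=i-\sigma$ is a unit, and the triangles $\{\infty,o,q\}$, $\{\infty,p,q\}$, $\{o,p,q\}$ have type 1. So deleting the remaining triangles leaves $\cC_n$ simply connected, and Lemma~\ref{brown} applies.
\end{proof}

\begin{prop}\label{cusp}
Let $n=2$, and put $F=(Z\times R_U)\rtimes C_U$, $E=Z\rtimes C_U$ and $E^+=\la E,Q\ra$. Then $G_\infty$ is the quotient of $F*_EE^+$ by the relation $P^3=Q^2$.
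\end{prop}

\begin{proof}
The group $G_\infty$ acts on $\cO$ by the maps $\zeta\mapsto u\zeta v^{-1}+\lambda$. The complex formed by the unit edges and unit equilateral triangles of $\cO$ is simply connected, since it contains the Delaunay 2-skeleton and has the same edges. The stabilizer of $0$ is $F$, that of $0$ and $-1$ is $E$, and $Q$ acts by $\zeta\mapsto-1-\zeta$. The third vertex of a triangle on $\{0,-1\}$ is conjugate in $U$ to $\omega$ or $\bar\omega$, and $Q$ exchanges these two points. So there is one orbit of triangles. Finally $P$ permutes $-1,0,\omega$ cyclically, and $P^3=Q^2=T(0,2\omega+1)$. Apply Lemma~\ref{brown}.
\end{proof}

\subsection{From dimension 2 to dimension $n$}

Let $H<G_2$ be the group generated by the Heisenberg translations of $G_2$ and by $R_U$. Choose a generating set $\mathcal X$ of $H$ and a generating set $\mathcal X'$ of $\la Z,D_U,S\ra$.

\begin{prop}\label{induct}
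For $3\leq n\leq N$, a presentation of $G_n$ is obtained from one of $G_2$ by adding the generators $\pi_1,\dots,\pi_{n-2}$ and the relations
\begin{equation}\label{extra}
\begin{array}{ll}
\pi_k^2=(\pi_k\pi_{k+1})^3=[\pi_k,\pi_l]=1&(l\geq k+2),\\
{}[\pi_k,g]=1&(k\geq2,\ g\text{ a generator of }G_2),\\
{}[\pi_1,g]=1&(g\in\mathcal X'),\\
{}[\pi_1g\pi_1,g']=1&(g,g'\in\mathcal X),\\
(ST\pi_1T^{-1})^3=1.
\end{array}
\end{equation}
\end{prop}

\begin{proof}
These relations hold in $G_n$. Let $\hat G$ be the group they define. By \eqref{law}, $G_\infty$ is built as follows: take the product of $n-1$ copies of $H$, identify their central subgroups $Z$, and form the semidirect product by $D_U\times\mathfrak S_{n-1}$.

In $\hat G$, the first two lines of \eqref{extra} give $n-1$ conjugate homomorphisms from $H$, permuted by $\mathfrak S_{n-1}$. Their images commute pairwise by the fourth line. By the third line they agree on $Z$, are all $D_U$-equivariant, and $D_U$ commutes with $\mathfrak S_{n-1}$. We obtain a homomorphism $G_\infty\to\hat G$. The element $S$ commutes with the image of $M$, so by Proposition~\ref{amalgam} this homomorphism extends to $G_n$. The extension is inverse to $\hat G\to G_n$.
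\end{proof}

\section{Simple connectivity}

We use the following consequence of van Kampen's theorem.
\begin{itemize}
\item[$(*)$] Consider a 2-complex in which any three pairwise adjacent vertices span a triangle, with its vertices well-ordered. Suppose that some nonempty initial segment spans a simply connected subcomplex, and that the earlier neighbours of each later vertex span a nonempty connected graph. Then the complex is simply connected.
\end{itemize}

\subsection{Integral points in a Cygan ball}

Let $n=2$. Fix a cusp $\xi\neq\infty$, and scale it over $\K$ to the form $(*,\zeta,1)$. To a neighbour $p=(*,\lambda,1)$ of $\infty$ we attach
\[
\phi=-\la p,\xi\ra,\qquad a=\zeta-\lambda,\qquad w=\im\phi .
\]
Then $2\re\phi=|a|^2$ and $|\phi|^2=\lev(p,\xi)/\lev(\infty,\xi)$. Let $\cB$ be the set of those $p$ with $|\phi|<1$. In the language of \cite{MP}, these are the points of depth 1 in the open Cygan ball of radius $\sqrt2$ about $\xi$.

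The translation taking $p$ to $o$ takes $\xi$ to $(-\phi,a,1)$. So the common neighbours of $\infty$ and $p$ are given by the \emph{moves}
\begin{equation}\label{move}
(\phi,a)\longmapsto(\phi',a')=(\phi+\mu-\bar ea,\ a-e),\qquad \mu\in U,\quad e\in\cO,\quad |e|^2=2\re\mu .
\end{equation}
The points with a given $\lambda$ form a \emph{fibre}, on which $w$ runs over a coset of $\cO\cap\im\K$. Call $p$ \emph{reduced} if $w\in W$.

\begin{lem}\label{step}
If $p$ is reduced, $|\phi|\leq1$ and $a\notin V$, then some move gives $|\phi'|<1$ and $|a'|<|a|$.
\end{lem}

\begin{proof}
After applying some $R_u$ we have $a\in\Sigma$. Then $\re a>\frac12$, so $|a-1|<|a|$. Since $|a|^2\leq2$,
\[
|a-1|^2\leq1+|a|(|a|-\sqrt2)\leq1 .
\]
Equality requires $\cO=\cH$, $\im a\in\{\pm i,\pm j,\pm k\}$ and $w=0$. Therefore, if $w-\im a$ lies in the interior of $2W$, a move with $e=1$ gives $\im\phi'\in W$ and $|\phi'|^2<\frac14+\frac34$. This always applies over $\cE$, where $|\im a|\leq|a|/2<\sqrt3/2$.

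In the remaining case $\cO=\cH$, and after conjugating by a unit we have $a_1-w_1\geq1$. Write $z=z^c+z^\perp$ for the decomposition $\quat=\C\oplus\C j$, and put
\[
\beta=1-a_1,\qquad t=-w_1,\qquad d=a_0-a_1,\qquad v=|a^\perp|.
\]
Then $0\leq\beta\leq t\leq\frac12$ and $v\leq d$. We show that one of $e=1,\ i,\ 1+i$ works.

First, $|w_l|+|a_m|\leq1$ for $l,m\in\{2,3\}$. Otherwise $\kappa=a_1+|a_m|\geq1$. As $a_0\geq\kappa$, we would have $|a|^2\geq\frac32\kappa^2$. We would also have $|w|^2\geq(1-a_1)^2+(1-|a_m|)^2\geq\frac12(2-\kappa)^2$. This gives the contradiction
\[
|\phi|^2\geq\tfrac9{16}\kappa^4+\tfrac12(2-\kappa)^2\geq\tfrac{17}{16}.
\]
So for $e=1$ and $e=i$ we may choose $\mu^\perp$ with $|\phi'^\perp|^2\leq\frac12$. Take $\mu^c=\frac{1+i}2$ and $\mu^c=\frac{1-i}2$ respectively, and put $f=\phi^c$ and $b=a^c-\frac{1+i}2$. The complex parts of $\phi'$ for $e=1,\ i,\ 1+i$ are then
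\[
f-b,\qquad f+ib,\qquad g=f-b+ib .
\]
Direct calculation gives
\begin{gather*}
g=\gamma+(d-t)i,\quad\text{where}\quad 2\gamma=(d-\beta)^2+\beta^2+v^2,\\
\re f=1+\gamma+d-2\beta,\qquad f-b=(\tfrac12+\gamma-\beta)-(\tfrac12+t-\beta)i .
\end{gather*}
Since $\re f\leq\sqrt{1-t^2}\leq1-t^2/2$, we have
\begin{equation}\label{star}
\gamma+d+t^2/2\leq2\beta .
\end{equation}
From $v\leq d$ we get $\gamma\leq\beta^2+d(d-\beta)$. If $d\leq\beta$, then $\gamma\leq\beta^2$. If $d>\beta$, then \eqref{star} gives $d\leq1$ and $d-\beta\leq\beta-\beta^2/2-\gamma$, whence $\gamma\leq\beta/2+\beta^2/4$. In both cases $\gamma\leq5\beta/8$.

If $t<5\beta/4$, then the move $e=1$ works, because
\[
|f-b|^2<\left(\tfrac12-\tfrac{3\beta}8\right)^2+\left(\tfrac12+\tfrac\beta4\right)^2=\tfrac12-\tfrac\beta8+\tfrac{13\beta^2}{64}\leq\tfrac12 .
\]

Assume now $t\geq5\beta/4$. Then $\beta\leq\frac25$ and $\gamma\leq\frac14$. Also $a_0\geq a_1>\frac12$, so all three moves decrease $|a|$. Suppose that $e=1$ and $e=i$ both fail. Then
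\[
|f|^2+|g|^2=|f-b|^2+|f+ib|^2\geq1\geq|f|^2+|w^\perp|^2,
\]
so $|w^\perp|\leq|g|$. Put $\delta=|d-t|$. We claim that $v+\delta\leq\frac12$. This is clear if $d\leq t$. If $d>t$, then \eqref{star} gives
\[
\delta+\tfrac{v^2}2\leq2\beta-\tfrac{\beta^2}2-t-\tfrac{t^2}2\leq\tfrac34\beta-\tfrac{41}{32}\beta^2\leq\tfrac9{82}<\tfrac18 .
\]
Hence $v<\frac12$ and $v+\delta\leq v-\frac{v^2}2+\frac18\leq\frac12$, as claimed. With $\eta=(\frac1{16}+\delta^2)^{1/2}\geq|g|$, the move $e=1+i$ now satisfies
\[
|\phi'|^2\leq|g|^2+(|w^\perp|+\sqrt2\,v)^2\leq\eta^2+\bigl(\eta+\sqrt2(\tfrac12-\delta)\bigr)^2 .
\]
The right side is a convex function of $\delta\in[0,\frac12]$. Its values at the endpoints are $\frac58+\frac{\sqrt2}4$ and $\frac58$, both less than 1.
\end{proof}

\begin{lem}\label{ball}
The set $\cB$ spans a nonempty connected graph. Every $p$ with $|\phi|=1$ has a neighbour in $\cB$.
\end{lem}

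\begin{proof}
Consider two points of one fibre, both with $|\phi|\leq1$, which differ by a shortest vector of $\cO\cap\im\K$. Over $\cH$ they are adjacent. Over $\cE$ they have a common neighbour in $\cB$. Indeed, their imaginary parts are $w'\pm i\sqrt3/2$ with $|w'|\leq1-\sqrt3/2$, and $|a|\leq1$. Taking $a\in\Sigma$, moves with $e=1$ lead from both to the point with $\im\phi'=w'-\im a$, and there $|\phi'|^2\leq\frac14+(\frac32-\frac{\sqrt3}2)^2<1$.

Such vertical steps take a non-reduced point to a reduced one while strictly decreasing $|\phi|$. They also join the reduced points of a fibre, which all have the same $|\phi|$. With Lemma~\ref{step}, this shows that every $p$ with $|\phi|\leq1$ is joined through $\cB$ to a reduced point with $a\in V$.

Reduced points with $a\in V$ exist, and they satisfy $|\phi|^2\leq\frac1{16}+\frac34<1$. It remains to connect them. If $a$ and $a-e$ lie in $V$ with $e\in U$, then $\im(\bar ea)\in W$. So a move \eqref{move} joins a reduced point over $a$ to a reduced point over $a-e$. The lattice points nearest to $\zeta$ are connected by unit steps, which finishes the proof.
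\end{proof}

\begin{proof}[Proof of Theorem~\ref{sc} for $n=2$]
Fix a cusp $\xi$ and well-order the cusps by their level to $\xi$, breaking ties arbitrarily. Any cusp other than $\xi$ can be moved to $\infty$. Its earlier neighbours are then the points of $\cB$ and some points with $|\phi|=1$. Apply Lemma~\ref{ball} and $(*)$.
\end{proof}

The same ordering shows that $\cC_1$ is connected, since for $n=1$ a reduced point has $|\phi|^2\leq\frac34$.

\subsection{Distance to the mirrors}

Given $y\in\K^{n+1}$, define the \emph{height} of a root $r$ and of a cusp $z$ by
\[
h(r)=|\la r,y\ra|^2,\qquad h(z)=\rho\,|\la z,y\ra|^2 .
\]
If $y$ has norm $-1$, then only finitely many roots and cusps lie below any given height, and the projection of $y$ to $r^\perp$ has norm $-1-h(r)$. Put $\tau_k=1/(N+1-k)$.

\begin{lem}\label{key}
Let $n=2$, let $y$ have norm $-1$, and let $r$ be a root with $h(r)>\tau_2$. Then there is a root $r'$ with $h(r')<h(r)$ such that either $r'\perp r$, or $r$ and $r'$ are orthogonal to a cusp of height at most $(1+h(r))/2$.
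\end{lem}

\begin{proof}
Choose coordinates in which $r=(0,1,0)$ and $\infty$ is a lowest cusp of $r^\perp\cong L_1$. After a vertical translation, $y$ is proportional to $Y=(-\phi,a,1)$ with $w=\im\phi\in W$. Comparing $\infty$ with $o$ gives $|\phi|\geq1$, so $x=\re\phi\geq\frac12$. The norm of $Y$ is $-u$, where $u=2x-|a|^2$. Thus $h(r)=|a|^2/u$ and $1+h(r)=2x/u$. Since $\tau_2=\rho/(2-\rho)$, the hypothesis says that
\[
|a|^2>\rho x .
\]
For $e,\mu\in U$ with $\re\mu=\frac12$, consider the roots
\[
(-\bar e,1,0),\qquad(0,1,\bar e),\qquad(\bar\mu,0,1).
\]
They are orthogonal to $\infty$, $o$ and $r$ respectively. Their products with $Y$ are $a-e$, $a-e\phi$ and $\mu-\phi$.

If $a\notin V$, a root of the first kind is lower than $r$, and $h(\infty)=\rho/u\leq x/u$ as required. So assume $a\in V$. Then $|a|^2\leq\rho$, and hence $x<1$.

Suppose $\phi\in\Sigma$. Since $a$ is a convex combination of vertices of $V$, some vertex $d$ satisfies $\re(\bar da)\geq|a|^2>\rho x$. The polytope $\Sigma\cap\{\re=1\}$ has vertices $1\pm i/\sqrt3$, resp.\ $1\pm i,1\pm j,1\pm k$. The product of $d/(2\rho)$ with any of them is a unit. Therefore $d\bar\phi/(2\rho x)$ lies in the convex hull of $U$, and some $e\in U$ satisfies
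\[
\re(\bar ea\phi^{-1})\geq\frac{\re(\phi\,\bar da\,\phi^{-1})}{2\rho x}=\frac{\re(\bar da)}{2\rho x}>\frac12 .
\]
This means $|a-e\phi|<|a|$. Moreover $h(o)=\rho|\phi|^2/u\leq2\rho x^2/u\leq x/u$, as required.

Suppose $\phi\notin\Sigma$, and choose $\mu$ nearest to $\phi$. It suffices to show that $\Delta=|\phi-\mu|^2-\rho x\leq0$. Over $\cE$, up to complex conjugation, $\mu=e^{i\pi/3}$ and $\phi$ lies in the quadrilateral with vertices $e^{i\pi/6}$, $1+i/\sqrt3$, $1+i\sqrt3/2$, $e^{i\pi/3}$. The convex function $\Delta$ is nonpositive at all four. Over $\cH$ we have
\[
\Delta=x^2-\tfrac32x+1-q,\qquad q=\sum_{l=1}^3|w_l|(1-|w_l|).
\]
If $x\leq\frac34$, then $q\geq|w|^2\geq1-x^2$ gives $\Delta\leq x(2x-\frac32)\leq0$. If $x\geq\frac34$, we use $\sum|w_l|>x$. The function $t(1-t)$ is increasing and concave on $[0,\frac12]$, so $q\geq\frac14+(x-\frac12)(\frac32-x)$. This gives $\Delta\leq(2x-\frac32)(x-1)\leq0$.
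\end{proof}

\begin{cor}\label{covering}
Let $2\leq k\leq N-1$ and let $y\in\K^{k+1}$ have norm $-1$. Then $L_k$ has a root of height at most $\tau_k$. If $k\geq3$, every root $r$ is orthogonal to a root $s$ with $h(s)\leq\tau_{k-1}(1+h(r))$, and this bound is less than $h(r)$ when $h(r)>\tau_k$.
\end{cor}

\begin{proof}
For $k=2$ apply Lemma~\ref{key} to a lowest root. For $k\geq3$ apply the first statement inductively in $r^\perp$, and note that $\tau_{k-1}/(1-\tau_{k-1})=\tau_k$.
\end{proof}

This proves the first statement of Lemma~\ref{transitive}, which the last two proofs needed only in rank 0. Indeed, let $\Lambda$ be positive definite and selfdual of rank $k$, with $2\leq k<N$. Then $\Lambda\cong y^\perp$ for some $y\in L_k$ of norm $-1$. Heights of roots are integers and $\tau_k<1$, so $\Lambda$ contains a root. Split it off and use induction.

\begin{lem}\label{cusplink}
Let $2\leq n\leq N$, let $y$ be any vector, and let $z$ be a cusp with $h(z)>0$. The roots $r\perp z$ with $h(r)\leq h(z)$ fall into $n-1$ nonempty families, and roots in different families are orthogonal.
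\end{lem}

\begin{proof}
We may take $z=\infty$ and $y=(*,\zeta,1)$. The roots orthogonal to $\infty$ are $(-\bar\lambda,e_k,0)$, where $\lambda\in\cO$ and $e_k$ is a standard basis vector of $\cO^{n-1}$. Their heights are $|\zeta_k-\lambda|^2$. For each $k$, some $\lambda$ makes this at most $\rho=h(z)$.
\end{proof}

Let $\cY_n$ be the 2-complex whose vertices are the roots and cusps of $L_n$, and whose edges and triangles are the orthogonal pairs and triples. No two cusps are adjacent in $\cY_n$.

\begin{prop}\label{sublevel}
Let $2\leq k\leq N-1$, let $y$ have norm $-1$, and let $\tau\geq1$. The vertices of $\cY_k$ of height at most $\tau$ span a nonempty connected graph. Every root of height greater than 1 has a lower neighbour.
\end{prop}

\begin{proof}
Nonemptiness and the last statement follow from Lemma~\ref{key} and Corollary~\ref{covering}. Every component contains a root by Lemma~\ref{cusplink}. By Lemma~\ref{key} and Corollary~\ref{covering} again, a lowest root of a component has height at most $\tau_k\leq\frac12$. Suppose that $r$ and $r'$ are lowest roots of different components, and put $c=|\la r,r'\ra|$. Then $c^2$ is a positive integer.

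If $c=1$, normalize so that $\la r,r'\ra=1$. Then $r-r'$ is a multiple of a cusp $z$ orthogonal to both roots, and $h(z)\leq4\rho\tau_k\leq1$. This is a contradiction.

If $c>1$, the span $\Pi$ of $r$ and $r'$ has signature $(1,1)$. It has the orthogonal basis $r$, $v=r'-r\la r,r'\ra$, where $v$ has norm $1-c^2$. Let $\nu\geq0$ be the norm of the projection of $y$ to $\Pi^\perp$. With $\alpha=\la r,y\ra$ and $\alpha'=\la r',y\ra$, inverting the Gram matrix of $r,r'$ gives
\begin{equation}\label{gram}
1+\nu=\frac{|\alpha|^2+|\alpha'|^2-2\re(\bar\alpha\la r,r'\ra\alpha')}{c^2-1}\leq\frac{2\tau_k}{c-1}.
\end{equation}
Thus $c\leq2$. Since $\tau_2\leq\frac13$, we have $k\geq3$ whenever $c^2\geq3$.

If $c^2=2$, then $\cO=\cH$ and $k\leq3$. The lattice $L_k\cap\Pi^\perp$ is selfdual, so it has a basis of $k-1$ orthogonal roots, whose heights sum to $\nu$. By \eqref{gram}, $\nu<1$ when $k=2$ and $\nu\leq\sqrt2$ when $k=3$. So one of these roots has height less than 1, and it joins $r$ to $r'$.

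If $c^2=3$, Corollary~\ref{covering} in $r^\perp$ gives a root $s\perp r$ with $|\la s,v\ra|^2\leq2\tau_{k-1}<1$. Then $s\perp\Pi$, and $h(s)\leq\nu<1$ by \eqref{gram}. So $s$ joins $r$ to $r'$.

If $c=2$, then \eqref{gram} forces $\tau_k=h(r)=\frac12$ and $y\in\Pi$. Corollary~\ref{covering} gives a root $s\perp r$ with $h(s)\leq\frac12$, so $s$ is also a lowest root in the component of $r$. The projection of $y$ to $r^\perp$ has norm $-\frac32$ and is proportional to $v$, which has norm $-3$. Hence $|\la s,r'\ra|^2=|\la s,v\ra|^2=2h(s)\leq1$. We have already excluded this for lowest roots of different components.
\end{proof}

\subsection{Induction on the dimension}

\begin{prop}\label{Ysc}
For $3\leq n\leq N$ the complex $\cY_n$ is simply connected.
\end{prop}

\begin{proof}
Measure heights using a fixed root $y$. They lie in $\Z\cup\rho\Z$. The vertex $y$ and the vertices of height 0 span a cone, which we take as the initial segment in $(*)$. Well-order the other vertices by height, with roots before cusps at equal height. We examine the earlier neighbours of each of them.

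For a cusp, they span a nonempty connected graph by Lemma~\ref{cusplink}, since $n-1\geq2$.

Let $r$ be a root of height $m\geq2$. The projection of $y$ to $r^\perp\cong L_{n-1}$ has norm $1-m$. Rescale it to norm $-1$ and use it to measure heights in $r^\perp$. The earlier neighbours of $r$ are the vertices of new height less than $m/(m-1)$, together with some roots of exactly that height. As $m/(m-1)>1$, Proposition~\ref{sublevel} shows that they span a nonempty connected graph.

Let $r\neq y$ be a root of height 1. The projection of $y$ to $r^\perp$ is a nonzero integral multiple of a cusp $z_0$. The earlier neighbours of $r$ include $z_0$ and all roots of $r^\perp$ orthogonal to $z_0$. Every other earlier neighbour is adjacent to one of these roots. For a cusp, which has height less than 1, this follows from Lemma~\ref{cusplink} in $r^\perp$, since roots have integral heights. For a root $s$ of height 1, the product $\la s,z_0\ra$ is a unit. The complement of $s$ and $z_0$ in $r^\perp$ is then positive definite and selfdual of rank $n-2\geq1$, so it contains a root.
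\end{proof}

\begin{proof}[Proof of Theorem~\ref{sc} for $n\geq3$]
For a root $r$, let $\cC(r)\cong\cC_{n-1}$ be the subcomplex spanned by the cusps of $r^\perp$. It is simply connected by induction. For a cusp $z$, put $\cC(z)=\{z\}$. If $v,v'$ are adjacent in $\cY_n$, then $\cC(v)\cap\cC(v')$ is a point or a copy of $\cC_{n-2}$, so it is nonempty and connected. It follows that $\cC_n$ is connected.

Consider its universal cover, and let $\mathcal S_v$ be the set of sections over $\cC(v)$. Agreement on $\cC(v)\cap\cC(v')$ defines a bijection $\mathcal S_v\to\mathcal S_{v'}$ for each edge of $\cY_n$. We claim that the composite around every triangle is the identity. This is clear if the three subcomplexes have a common vertex. The only other case is that of three roots $r_1,r_2,r_3$ with $n=3$. Their complement is generated by a vector $e$ of norm $-1$. The cusps $e+r_1$, $e+r_2$, $e+r_3$ span a triangle of $\cC_3$, whose side opposite $e+r_l$ lies in $\cC(r_l)$. The cover is trivial over this triangle, which proves the claim.

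By Proposition~\ref{Ysc} we can therefore choose compatible sections over all the $\cC(v)$. Every edge of $\cC_n$ lies in some $\cC(r)$, by Lemma~\ref{transitive}. So the universal cover has a section over the 1-skeleton, and $\cC_n$ is simply connected.
\end{proof}

\section{Eisenstein--Picard modular groups}

In this section $\cO=\cE$, $R=R_\sigma$ and $C=C_\sigma$. The projective form of the case $n=2$ below is the presentation of Falbel and Parker \cite{FP}.

\begin{thm}\label{eisenstein}
The group ${\rm U}(2,1,\cE)$ is presented by the generators $R,T,I,C$ and the relations
\begin{gather*}
R^6=C^6=I^2=[I,R]=[C,R]=[C,T]=[C,I]=1,\\
(R^2T)^3=(R^3T)^2,\qquad(IR^2T)^3=C^2 .
\end{gather*}
For $3\leq n\leq6$, a presentation of ${\rm U}(n,1,\cE)$ is obtained by adding $\pi_1,\dots,\pi_{n-2}$ and the relations \eqref{extra}, with
\[
S=C^3I,\qquad\mathcal X=\{R,T\},\qquad\mathcal X'=\{CR^{-1},\ (R^3T)^2,\ S\}.
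\]
\end{thm}

\begin{proof}
Here $P=R^2T$, $Q=R^3T$ and $Z=\la Q^2\ra$. In Proposition~\ref{cusp} we have $F=\la Q^2\ra\times\la R\ra\times\la C\ra$ and $E^+=\la Q\ra\times\la C\ra$. The relation $[Q^2,R]=1$ follows from $P^3=Q^2$ and $R=QP^{-1}$. Now apply Propositions~\ref{amalgam} and~\ref{induct}.
\end{proof}

For either ring, put $R_u^{(1)}=R_u$ and $R_u^{(k+1)}=\pi_kR_u^{(k)}\pi_k$. To pass to ${\rm PU}(n,1,\cO)$ one adds the single relation
\begin{equation}\label{centre}
C_uR_u^{(2)}\cdots R_u^{(n-1)}=1,
\end{equation}
with $u=\sigma$ over $\cE$ and $u=-1$ over $\cH$.

\section{Hurwitz quaternion modular groups}

In this section $\cO=\cH$ and $\omega=(-1+i+j+k)/2$. Our generators are
\[
A=IR_\omega=\begin{pmatrix}0&0&1\\0&-\omega&0\\1&0&0\end{pmatrix},\quad
B=IP=\begin{pmatrix}0&0&1\\0&-\omega&-\omega\\1&-1&\omega\end{pmatrix},\quad
K=C_i=\begin{pmatrix}i&0&0\\0&i&0\\0&0&i\end{pmatrix}.
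\]

\begin{thm}\label{hurwitz2}
Write $Q$ for the word $[K,A]^2A^{-1}B$. The group ${\rm PU}(2,1,\cH)$ is presented by the generators $A,B,K$ and the following 10 relations:
\begin{gather*}
A^6=B^9=K^2=(KB^3)^3=1,\\
[A,B^3]=[A^3,K]=[B^{-3}A,\,KAK^{-1}]=1,\\
(A^3B)^3=Q^2,\qquad Q\,(KQK^{-1}B^3)^3=1,\qquad[(QK)^2,A^2]=1 .
\end{gather*}
Replacing $K^2=1$ by $K^4=[K^2,A]=[K^2,B]=1$ gives a presentation of ${\rm U}(2,1,\cH)$.
\end{thm}

\begin{thm}\label{hurwitzn}
For $n=3,4$, a presentation of ${\rm U}(n,1,\cH)$ is obtained from that of ${\rm U}(2,1,\cH)$ by adding $\pi_1,\dots,\pi_{n-2}$ and the relations \eqref{extra}, with $T=A^{-1}B$, $S=K^2A^3$ and
\[
\mathcal X=\{A^4,\ [K,A],\ T\},\qquad\mathcal X'=\{B^3A^2,\ (QK)^2K^2,\ S\}.
\]
Adding \eqref{centre}, where $C_{-1}=K^2$ and $R_{-1}=[K,A]^2$, presents ${\rm PU}(3,1,\cH)$ with 4 generators and 24 relations, and ${\rm PU}(4,1,\cH)$ with 5 generators and 29 relations.
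\end{thm}

\begin{thm}\label{two}
For $n=2,3,4$, the groups ${\rm U}(n,1,\cH)$ and ${\rm PU}(n,1,\cH)$ are generated by two elements of finite order.
\end{thm}

\noindent{\bf Units and the cusp stabilizer.}
The group $U$ is binary tetrahedral. The conjugates of $\omega$ in $U$ are
\[
\omega_1=\omega,\qquad\omega_2=i\omega i^{-1}=j\omega,\qquad\omega_3=\omega\omega_2\omega^{-1},\qquad\omega_4=\omega^2\omega_2\omega^{-2}.
\]
They are permuted by $U$ through the alternating group $\mathfrak A_4$, and the stabilizer of $\omega$ is $\la\omega,-1\ra$. We use the two standard presentations
\begin{equation}\label{U}
U=\la\omega,i\mid\omega^3,\ i^4,\ [i^2,\omega],\ (i\omega)^3\ra
=\la\omega_1,\omega_2\mid\omega_1^3,\ \omega_1\omega_2\omega_1=\omega_2\omega_1\omega_2\ra .
\end{equation}

For $x\in\cH$ with $\re x=-\frac12$, put $Q(x)=R_{-1}T(1,x)$, so that $Q=Q(\omega)$. By \eqref{law}, $Q(x)Q(x')=T(0,x+x'+1)$. Hence these elements and $Z$ form an abelian group $\Lambda$. It is identified with the lattice $\{\im x:x\in\cH\}$ by $Q(x)\mapsto\im x$ and $T(0,x)\mapsto x$. As an abelian group, $\Lambda$ is generated by the four $Q(\omega_l)$, subject only to their product being trivial. The group $E^+$ of Proposition~\ref{cusp} is $\Lambda\rtimes C_U$. Note that $Q(\omega_1)Q(\omega_2)=T(0,i)$.

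\begin{proof}[Proof of Theorem~\ref{hurwitz2}]
Since $K^2=-{\rm Id}$, it suffices to treat $G_2={\rm U}(2,1,\cH)$. The matrices satisfy
\[
A^3=I,\quad A^4=R_\omega,\quad B^3=C_\omega,\quad[K,A]=R_j,\quad A^{-1}B=T,\quad A^3B=P .
\]
So the word $Q$ represents the matrix $Q$. Also $B^{-3}A=ID_\omega^{-1}$ and $(QK)^2=-T(0,i)$. With the description of $\Lambda$, this shows that all the relations hold.

Let $\hat G$ be the presented group. We construct an inverse to $\hat G\to G_2$. In $\hat G$ put $c=B^3$ and $a=A^4$. The element $A^3$ has square 1 and commutes with $a$, $c$ and $K$.

\smallskip\noindent\emph{Scalars.} By \eqref{U} there is a homomorphism $C_U\to\hat G$ with $C_\omega\mapsto c$ and $C_i\mapsto K$. Since $K^2$ is central, any element $g$ commuting with $c$ has conjugates
\[
g_1=g,\qquad g_2=KgK^{-1},\qquad g_3=cg_2c^{-1},\qquad g_4=c^2g_2c^{-2},
\]
which $C_U$ permutes as it permutes the $\omega_l$.

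\smallskip\noindent\emph{Rotations.} This applies to $a$. The relation $[B^{-3}A,KAK^{-1}]=1$ says that $a_1a_2a_1^{-1}=c_1a_2c_1^{-1}$. Since $\mathfrak A_4$ is doubly transitive, $a_la_ma_l^{-1}=c_la_mc_l^{-1}$ for all $l,m$. So the $a_l$ conjugate one another exactly as the $\omega_l$ do. In particular $a_1a_2a_1=a_2a_1a_2$. By \eqref{U}, the assignment $R_{\omega_l}\mapsto a_l$ defines a $C_U$-equivariant homomorphism $R_U\to\hat G$. It sends $R_{-1}$ to $(a_2a_1^{-1})^2=[K,A]^2$. This element therefore commutes with $c$, and so does $Q$.

\smallskip\noindent\emph{The group $E^+$.} The relation $Q(KQK^{-1}B^3)^3=1$ reads $Q_1Q_2Q_3Q_4=1$. Conjugation by $C_U$ gives all even rearrangements of this relation. A cyclic shift of the four factors is odd, so all rearrangements hold. Hence the $Q_l$ commute pairwise, and $Q(\omega_l)\mapsto Q_l$ extends our map on $C_U$ to $E^+$.

\smallskip\noindent\emph{The group $F$.} The image $Q_1Q_2=(QK)^2K^{-2}$ of $T(0,i)$ commutes with $a$ by the last relation. It commutes with $K$, hence with $a_2$, and hence with the image of $R_U$. Conjugating by $c$ gives the same conclusion for $T(0,j)$ and $T(0,k)$. We obtain a homomorphism on $F=(Z\times R_U)\rtimes C_U$ which agrees with the previous one on $E$.

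\smallskip
The element $P=R_\omega R_{-1}Q$ of $F*_EE^+$ is sent to $A^3B$. The relation $(A^3B)^3=Q^2$ and Proposition~\ref{cusp} therefore give a homomorphism $G_\infty\to\hat G$. Send $I$ to $A^3$, which commutes with the image of $M=R_U\rtimes C_U$. Then $IP$ is sent to $B$, whose cube is $c$. Proposition~\ref{amalgam} gives a homomorphism $G_2\to\hat G$. It sends the matrices $A,B,K$ to the generators, and is the required inverse.
\end{proof}

\noindent{\bf Generators.}
The remaining proofs use the identities
\begin{equation}\label{ids}
T(0,i)=Q^4(R_\omega R_iTR_i^{-1})^{-3},\qquad(S\,T(0,i))^3=D_{-i},\qquad T^{-1}R_\sigma TR_\sigma^{-1}=R_\omega TR_\omega^{-1}.
\end{equation}
The first follows from $Q^2=T(0,i+j+k)$ and $T(\omega i,\omega)T(\omega^2i,\omega)T(i,\omega)=T(0,i+2j+2k)$. The second is a calculation with $2\times2$ matrices. The third is $T(1,\omega)T(\omega,\omega)=T(\sigma,\omega)$. The first identity and its conjugates by $C_\omega$ show that $T$ and $R_U$ generate $H$. The second shows that $D_\omega$, $T(0,i)$ and $S$ generate $\la Z,D_U,S\ra$.

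\begin{proof}[Proof of Theorem~\ref{hurwitzn}]
The given sets are $\mathcal X=\{R_\omega,R_j,T\}$ and $\mathcal X'=\{D_\omega,T(0,i),S\}$, so Proposition~\ref{induct} applies. The fourth line of \eqref{extra} is symmetric in $g$ and $g'$, so it contributes 6 relations. Including \eqref{centre}, we have $12+1+3+6+1+1=24$ relations for $n=3$. The generator $\pi_2$ brings 5 more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $n=2$, and consider the subgroup generated by $B$ and $X=IR_iD_\omega$, which have orders 9 and 12. It contains $X^4=D_\omega$, $X^9=IR_i$ and $B^3D_\omega^{-1}=R_\omega$. Since $i\omega$ has order 3, it contains $(IR_iR_\omega)^3=I$. So it contains $R_U$, $A$ and $T$, and hence $T(0,i)$ by \eqref{ids}. Finally $(I\,T(0,i))^3=R_iK$, so it contains $K$ and equals $G_2$.

For $n=3,4$ put $X'=SD_\omega\pi_1R_i$. Its factors $S$, $D_\omega$ and $\pi_1R_i$ commute and have orders 2, 3 and 8. Let $G'$ be generated by $X'$ and $B$ if $n=3$, and by $X'$ and $B\pi_2$ if $n=4$. In the second case $B$ and $\pi_2$ commute and have coprime orders, so both lie in $G'$.

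In both cases $G'$ contains $D_\omega$, $S\pi_1R_i$ and $R_\omega=B^3D_\omega^{-1}$. Conjugating $R_\omega$ by $(S\pi_1R_i)^2=R_iR_i^{(2)}$ gives $R_{\omega_2}$. Hence $G'$ contains $R_U$, $S\pi_1$ and $R_U^{(2)}$. Since $B=R_{-\omega}SD_{-1}T$, it contains $g=\pi_1D_{-1}T$, and so also
\[
g^{-1}R_\sigma^{(2)}g=T^{-1}R_\sigma T .
\]
The third identity of \eqref{ids} now gives $T\in G'$. Thus $G'$ contains $A=BT^{-1}$ and $I=A^3$, hence $X$, hence $G_2$, and finally $\pi_1$. By Theorem~\ref{hurwitzn}, $G'=G_n$.
\end{proof}

The case $n=2$ of the proof expresses $A$ and $K$ as words in $B$ and $X$. Substitute these words in Theorem~\ref{hurwitz2} and in the definition of $X$. This gives a presentation of ${\rm PU}(2,1,\cH)$ with 2 generators and 11 relations.

\begin{cor}
For $n=2,3,4$ the abelianization of ${\rm PU}(n,1,\cH)$ is $\Z/3\Z$.
\end{cor}

\begin{proof}
After abelianizing, the relations of Theorem~\ref{hurwitz2} reduce to $K=1$, $A=B$ and $A^3=1$. The relations \eqref{extra} and \eqref{centre} then only kill the $\pi_k$.
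\end{proof}

For $n=2$ this recovers by hand the value computed in \cite{MP}.

\end{document}
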